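\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\newtheorem{coroA}[theoA]{Corollary}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbf Q}\newcommand{\Z}{\mathbf Z}\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}\newcommand{\A}{\mathbf A}
\newcommand{\SO}{\mathrm{SO}}\newcommand{\SL}{\mathrm{SL}}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\mathrm{Tr}}\newcommand{\Ad}{\mathrm{Ad}}\newcommand{\vol}{\mathrm{vol}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}\newcommand{\bs}{\backslash}
\newcommand{\m}{\mathbf m}\newcommand{\bchi}{\boldsymbol\chi}
\newcommand{\cP}{\mathscr P}\newcommand{\eps}{\varepsilon}\newcommand{\half}{\tfrac12}

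\title[Orthogonal Gross--Prasad periods]{Gamma factors and $p$-adic interpolation\\ for orthogonal Gross--Prasad periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G=\SO(n+1)\times\SO(n)$ be a definite group over a totally real field, quasi-split above $p$. We interpolate the Gross--Prasad periods of $G$ over Hida families and over families of finite slope, in all the weight variables. We prove that the interpolation factors at $p$ and at infinity are the ones predicted by Coates and Perrin-Riou, for every $n$. In the ordinary case this covers all balanced classical points that are tempered at $p$, including the exceptional zeros.

The main step is the evaluation of the local Ichino--Ikeda integral of $U_p$-eigenvectors, with arbitrary ramification, as a ratio of gamma factors. The proof is uniform and applies to other strongly tempered pairs. Wherever the global Ichino--Ikeda formula holds, the outcome is a $p$-adic $L$-function for the central values of orthogonal Rankin--Selberg $L$-functions.
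\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements of the main results}

Birch's lemma expresses the twisted $L$-values of a modular form as finite sums of modular symbols. It is the reason why the $p$-adic measure made of those symbols deserves to be called an $L$-function. Coates and Perrin-Riou \cite{CPR} predicted the form that such an interpolation should take for any ordinary motive: the Euler factor at $p$ is replaced by the inverse gamma factor of a distinguished half of the local Galois representation.

When the $L$-values are given by an automorphic period, there are two things to prove. The first is that the periods vary $p$-adically. This is now understood for very general spherical pairs \cite{LRZ, Roc, LS}. The second is that the local integral at $p$ of the vectors dictated by the interpolation is the predicted factor. This has been done one period at a time. For $\GL_{n+1}\times\GL_n$, and hence for unitary groups at split primes, it is known in every rank \cite{KMSc, Jan, LLSS, LS, Liu}, by way of Whittaker models and Rankin--Selberg integrals.

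For the original periods of Gross and Prasad \cite{GP}, on $\SO(n+1)\times\SO(n)$, no such zeta integral is available. To our knowledge the predicted factor has been obtained only for $n=2$ (see \cite[Appendix A]{Dis}) and for $n=3$ \cite{GS, Hsi}, where the groups are forms of products of $\GL_1$ and $\GL_2$ up to isogeny. In this paper we obtain it for all $n$.

We state the local result at $p$ in \S~\ref{ss local} (Theorem \ref{A}), and its counterpart at infinity in \S~\ref{ss inf} (Theorem~\ref{B}). In \S~\ref{ss global} we state the interpolation of periods (Theorem \ref{C}). These three theorems are unconditional. Their translation into $L$-values (Corollary \ref{D}) uses the global Ichino--Ikeda formula, which is still a conjecture for general $n$.

\subsection{The local formula}\label{ss local}

\subsubsection{Groups and weights}
Let $k$ be a field of characteristic zero, and let $V_1\subset V_0$ be nondegenerate quadratic spaces over $k$ of dimensions $n\geq 2$ and $n+1$. Let
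$$G=\SO(V_0)\times\SO(V_1),\qquad H=\SO(V_1),$$
with $H$ embedded diagonally. Suppose that $G$ is quasi-split. Then it has a Borel subgroup $B=TN$ over $k$ such that $B\times H\to G$ is an open immersion. In \S~\ref{ss sigma} we single out a representative $\sigma\in G(k)$ of the longest Weyl element $w_0$.

Let $\eps_1,\dots,\eps_n$ be the standard basis of the cocharacters of $T_{\bar k}$, numbered so that the odd indices belong to $\SO(V_0)$ and the even ones to $\SO(V_1)$. Put
\begin{equation}\label{Theta}
\Theta=\{\eps_i\pm\eps_j\ :\ i<j,\ j-i\text{ odd}\}.
\end{equation}
Then $\Theta\sqcup-\Theta$ is the set of weights of the tensor product of the two standard representations of the dual group.

For a dominant character $\lambda$ of $T_{\bar k}$, let $\mathbb V_\lambda$ be the irreducible representation on the regular functions $\mathrm F$ on $G_{\bar k}$ such that $\mathrm F(tng)=\lambda(t)^{-1}\mathrm F(g)$. We say that $\lambda$ is \emph{balanced} if $\mathbb V_\lambda^H\neq0$. By the classical branching law this means $\lambda_1\geq\dots\geq\lambda_{n-1}\geq|\lambda_n|$, where $\lambda_i=\la\lambda,\eps_i\ra$. Let $\mathscr C$ be the set of $k$-rational cocharacters $\xi$ such that $\la\lambda,\xi\ra\geq 0$ for all balanced $\lambda$.

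\subsubsection{Refined representations}
Let $k$ be a $p$-adic field. For a smooth character $\chi$ of $T(k)$, let $I(\chi)$ be the normalised induction from $B(k)$, and put $\chi^w(t)=\chi(wtw^{-1})$ and $\chi'=(\chi^{w_0})^{-1}$. There is an intertwining operator, and with it an invariant pairing on $I(\chi)\otimes I(\chi')$:
$$M(\sigma)f(g)=\int_{N(k)}f(\sigma ng)\,dn,\qquad [f,f']=\int_{B(k)\bs G(k)}M(\sigma)f\cdot f'.$$
Suppose that $\chi$ is \emph{regular}, that is, its stabiliser in the Weyl group over $k$ is trivial. Then $M(\sigma)$ is holomorphic at $\chi$, and its image is the unique irreducible quotient $\pi_\chi$ of $I(\chi)$. Moreover $[\,,]$ is the unique invariant pairing up to scalars, and it identifies $\pi_{\chi'}$ with $\pi_\chi^\vee$ (see \cite{Rod}).

\begin{defi}\label{adm}
We call $\chi$ \emph{admissible} if it is regular, $\pi_\chi$ is tempered, and
\begin{equation}\label{star}
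\chi\circ\xi\neq|\cdot|^a\qquad\text{for all $\xi\in\mathscr C$ and all $a\in\half\Z_{>0}$}.
\end{equation}
\end{defi}
Every regular unitary character is admissible. So is every ordinary refinement of a tempered representation of balanced weight (Lemma \ref{ord}).

\subsubsection{The formula}
Fix a nontrivial additive character $\psi$ of $k$. Gamma factors over an \'etale $k$-algebra are those of Tate \cite{Tat}, taken with respect to $\psi\circ\Tr$. If a cocharacter $\theta$ has field of definition $k_\theta$, let $\chi_\theta=\chi\circ N_{k_\theta/k}\circ\theta$, a character of $k_\theta^\times$. Define
\begin{equation}\label{e}
e(\chi)=\frac{\prod_{\theta\in\Theta}\gamma(\half,\chi_\theta)}{\prod_{\alpha>0}\gamma(0,\chi_{\alpha^\vee})},
\end{equation}
where each product has one factor for each Galois orbit.

\begin{theoA}\label{A}
There is a constant $C>0$ with the following property. Let $\chi$ be admissible, and let $f\in I(\chi)$ and $f'\in I(\chi')$ be supported in $B(k)H(k)$. Then $e$ is holomorphic at $\chi$, and
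$$\int_{H(k)}[hf,f']\,dh=C\cdot e(\chi)\int_{H(k)}f(h)\,dh\int_{H(k)}f'(h)\,dh .$$
\end{theoA}

The vectors in the theorem include the $U_p$-eigenvectors of Hida theory. These are supported on $B(k)\bar N_0$ and fixed by $\bar N_0$, for a small open subgroup $\bar N_0$ of the opposite unipotent radical.

\begin{rema}
The numerator of \eqref{e} is the Coates--Perrin-Riou factor of the tensor product $L$-function. The denominator is the corresponding modification of the adjoint $L$-value. If $G$ is split and $\chi$, $\psi$ are unramified, with $\varpi$ a uniformiser and $q$ the size of the residue field, then
$$e(\chi)=\frac{L(\half,I(\chi))}{L(1,I(\chi),\Ad)}\cdot\frac{\zeta_k(1)^n\prod_{\theta\in\Theta}(1-q^{-1/2}\chi_\theta(\varpi))^2}{\prod_{\alpha>0}(1-\chi_{\alpha^\vee}(\varpi))(1-q^{-1}\chi_{\alpha^\vee}(\varpi))}.$$
\end{rema}

\subsection{The formula at infinity}\label{ss inf}
Let $k=\C$, let $\lambda$ be balanced, and put $\lambda'=-w_0\lambda$. Let $\mathrm F_\lambda\in\mathbb V_\lambda$ be the $H$-invariant function with $\mathrm F_\lambda(1)=1$. Let $\Phi_\lambda\in\mathbb V_\lambda\otimes\mathbb V_{\lambda'}$ be the $G$-invariant function with $\Phi_\lambda(\sigma,1)=1$, and let $[\,,]$ be the invariant pairing that sends $\Phi_\lambda$ to $1$. Put
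$$\Gamma_\Theta(\lambda)=\frac{\prod_{\theta\in\Theta}\Gamma(\half+\la\lambda+\rho,\theta\ra)}{\prod_{\alpha>0}\Gamma(1+\la\lambda+\rho,\alpha^\vee\ra)},\qquad e_\infty(\lambda)=\lim_{\mu\to0}\frac{\Gamma_\Theta(\mu+\lambda)}{\Gamma_\Theta(\mu)}.$$
For the set \eqref{Theta} all the arguments are positive, and $e_\infty(\lambda)=\Gamma_\Theta(\lambda)/\Gamma_\Theta(0)$.

\begin{theoA}\label{B}
For every balanced $\lambda$ we have $[\mathrm F_\lambda,\mathrm F_{\lambda'}]=e_\infty(\lambda)$.
\end{theoA}

The same element $\sigma$ normalises both formulas. This is why no sign or exponential in the weight will be left over in the global result.

\subsection{The interpolation of periods}\label{ss global}
Let now $V_1\subset V_0$ be totally definite spaces over a totally real field $F$, and suppose that $G$ is quasi-split at all places above $p$. Fix an isomorphism $\bar\Q_p\cong\C$. Subscripts $p$ and $\infty$ denote points over $F\otimes\Q_p$ and $F\otimes\R$.

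\subsubsection{Families}
Let $\m$ be a Hida family, or a family of finite slope, with coefficients in a ring $R$; see Definition \ref{fam}. Its weight and its $U_p$-eigenvalues are recorded by a character $\bchi\colon T_p\to R^\times$. Let $\m'$ be a family with the dual character $\bchi'=(\bchi^{w_0})^{-1}$.

At a classical point $z$ we have $\bchi_z=\chi\delta^{1/2}\lambda^{-1}$, with $\chi=(\chi_v)_{v|p}$ smooth and $\lambda=(\lambda_\tau)_{\tau\colon F\to\C}$ dominant. The family $\m$ then specialises to a space $\m_z$ of automorphic forms, which is a quotient of $I(\chi)\otimes\mathbb V_\lambda$. Put $e_p(\chi)=\prod_v e(\chi_v)$ and $e_\infty(\lambda)=\prod_\tau e_\infty(\lambda_\tau)$. For automorphic forms $\varphi,\varphi'$, let $\la\varphi,\varphi'\ra$ be the bilinear Petersson product, and let
$$\cP(\varphi)=\int_{H(F)\bs H(\A)}\varphi(h)\,dh,\qquad Q_{p\infty}(\varphi,\varphi')=\int_{H_p\times H_\infty}\la h\varphi,\varphi'\ra\,dh.$$

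\begin{theoA}\label{C}
There are elements $P(\m)\in R$ and $(\m,\m')\in R$, respectively linear and bilinear in the families, and a constant $C>0$, with the following property. Let $z$ be a classical point with $\lambda$ balanced and $\chi$ admissible. Then for all $\varphi\in\m_z$ and $\varphi'\in\m'_z$,
$$P(\m)(z)\,P(\m')(z)\cdot Q_{p\infty}(\varphi,\varphi')=C\cdot e_\infty(\lambda)\,e_p(\chi)\cdot(\m,\m')(z)\cdot\cP(\varphi)\cP(\varphi').$$

If $z$ is ordinary and balanced, then $\chi$ is admissible as soon as $\pi_\chi$ is tempered. In this case $e_p(\chi)=0$ if and only if $(\chi_v)_\theta=|\cdot|^{-1/2}$ for some $v|p$ and $\theta\in\Theta$.
\end{theoA}

For regular $\chi$, the value $(\m,\m')(z)$ is nonzero exactly when $\m_z$ and $\m'_z$ pair nontrivially (Proposition \ref{spec}).

\subsubsection{The $p$-adic $L$-function}
Let $\pi$ be a tempered automorphic representation of $G(\A)$, and let $L(s,\pi)$ be its tensor product $L$-function, archimedean factors included. Let $\varphi\in\pi$ and $\varphi'\in\pi^\vee$. Let $S$ be a finite set of places not above $p\infty$ such that all data are unramified outside $Sp\infty$. The conjecture of Ichino and Ikeda \cite{II} reads
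\begin{equation}\label{II}
\cP(\varphi)\cP(\varphi')=c_\pi\,\frac{L^{Sp\infty}(\half,\pi)}{L^{Sp\infty}(1,\pi,\Ad)}\int_{H(F_{Sp\infty})}\la h\varphi,\varphi'\ra\,dh .
\end{equation}
Here $c_\pi$ is a power of $2$ times a constant depending only on $S$ and the measures; see \cite[\S~6.2]{Xue} for the choice of automorphic realisation. The formula is known for $n\leq3$ \cite{Wal85, Ich}. For its present status in general, see \cite{MW}.

Suppose that $R$ is a domain and that $(\m,\m')\neq0$, and define
$$\mathscr L_p=\frac{P(\m)P(\m')}{(\m,\m')}\in\mathrm{Frac}(R).$$

\begin{coroA}\label{D}
Let $z$ be as in Theorem \ref{C}, with $(\m,\m')(z)\neq0$. Suppose that $\m_z\subset\pi$ and $\m'_z\subset\pi^\vee$ are spanned by factorisable vectors, and that \eqref{II} holds for $\pi$. Then, for a constant $C>0$ independent of $z$,
$$\mathscr L_p(z)=C\,c_\pi\cdot e_p(\chi)\cdot\frac{L^{Sp}(\half,\pi)}{L^{Sp}(1,\pi,\Ad)}\cdot\prod_{v\in S}\int_{H(F_v)}\frac{\la h\varphi_v,\varphi'_v\ra}{\la\varphi_v,\varphi'_v\ra}\,dh .$$
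\end{coroA}

We do not evaluate the integrals at $S$, which depend on the tame vectors of the families.

\subsection{Other pairs}\label{ss other}
The proofs are written for any pair $H\subset G$ of reductive groups satisfying the hypotheses of \S~\ref{ss hyp}, with $\Theta$ defined by the recipe of \S~\ref{ss sigma}. Theorems \ref{A} and \ref{B} hold in that generality. So does the formula of Theorem \ref{C}, if $G_\infty$ is compact and multiplicity one holds at $p$. This is the setting of the split reductive strongly tempered models of Wan and Zhang \cite{WZ}.

\subsection{Outline of the proofs}
The integral of a matrix coefficient unfolds to a product of two integrals over the open $H$-orbit in the flag variety, as in \cite[\S~6]{SV}. Theorem \ref{A} is thereby reduced to a functional equation under $M(\sigma)$. We prove it one simple reflection at a time. For unramified characters this reduction, and the combinatorics behind it, are due to Kato--Murase--Sugano \cite{KMSu}, Sakellaridis \cite{Sak} and Wan--Zhang \cite{WZ}. For ramified characters the answer depends on the representative of $w_0$, and we have to find the right one.

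For non-unitary $\chi$ the unfolded integrals may diverge. Condition \eqref{star} keeps $\chi$ away from their poles, and for ordinary $\chi$ it holds for reasons of $p$-adic valuation.

Theorem \ref{B} is deduced from the same functional equation over $\C$, by tensoring with a finite-dimensional representation in the manner of Vogan and Wallach \cite{VW}.

Finally, we view a family as a map from a $p$-adic principal series to $p$-adic automorphic forms (compare \cite{Eme, KS}). Both $P(\m)$ and $(\m,\m')$ are then finite sums. The device of using the same group elements at $p$ and in the algebraic representation at infinity is taken from \cite[Appendix A]{Dis}.

\subsection{Related work}
For definite unitary groups, exact interpolation formulas in the anticyclotomic variable are proved in \cite{LS, Liu}. Hsieh and Yamana \cite{HY} prove one in all the weight variables for $\mathrm U(3)\times\mathrm U(2)$, and Dimitrakopoulou \cite{Dim} treats Coleman families. For indefinite groups, periods are interpolated by Harris \cite{Har} in the unitary case and by Graham and Rockwood \cite{GR} for $(\mathrm{GSpin}(5),\mathrm{GSpin}(4))$. Open-orbit integrals give the modified Euler factors of other zeta integrals on general linear groups, see for instance \cite{JLST}. A duality pairing on Hida families for general groups is constructed by Krekov \cite{Kre}.

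\subsection{Notation}
We denote by $\rho$ the half-sum of the positive roots and by $\delta=|2\rho|$ the modulus character of $B$. Groups act on functions by right translation. Over a local field we write $G$ for $G(k)$, and so on, and additive Haar measures are selfdual. The \emph{exponent} of a character $\mu$ is the real number $s$ with $|\mu|=|\cdot|^s$. The symbol $\doteq$ denotes equality up to a positive constant that is independent of characters, weights and vectors. We often use the identity $\gamma(s,\mu)\gamma(1-s,\mu^{-1})=\mu(-1)$.

\section{The open orbit}
In this section we define $\Theta$ and $\sigma$ in general, and we determine them for orthogonal groups.

\subsection{Hypotheses}\label{ss hyp}
Let $H\subset G$ be connected reductive groups over $k$, with $G$ quasi-split. We assume the following.
\begin{enumerate}
\item[(H1)] Over $\bar k$, the group $H$ has an open orbit with trivial stabiliser on the flag variety of $G$.
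\end{enumerate}
The rational points of the flag variety are dense, so the open orbit contains a Borel subgroup $B=TN$ defined over $k$. Define
$$\beta\colon BH\to T,\qquad \beta(tnh)=t.$$
For a simple root $\alpha$ of $G_{\bar k}$, let $P_\alpha\supset B$ be the associated parabolic subgroup.
\begin{enumerate}
\item[(H2)] Each $H_\alpha=P_\alpha\cap H$ is a torus.
\item[(H3)] Either $G$ and all the $H_\alpha$ are split, or $(G,H)$ is the orthogonal pair of \S~\ref{ss local}.
\item[(H4)] If $k$ is a local field, the matrix coefficients of tempered representations of $G(k)$ are integrable over $H(k)$.
\end{enumerate}
For the orthogonal pair, (H4) is \cite[Proposition 1.1]{II}. We check (H1) and (H2) in \S~\ref{ss orth}.

\subsection{The Weyl element}\label{ss sigma}

\subsubsection{Simple roots}
Work over $\bar k$. Let $\phi_\alpha\colon\SL_2\to G$ be a root homomorphism, and put
$$x_\alpha(u)=\phi_\alpha\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad n_\alpha=\phi_\alpha\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
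The torus $H_\alpha$ acts freely on an open orbit in $B\bs P_\alpha\cong\mathbf P^1$, whose complement consists of two points. Thus $\beta\circ\phi_\alpha$ is a $T$-valued function of the bottom row $(c,d)$, defined off two lines, and equal to $1$ at $(0,1)$. It is therefore a monomial
\begin{equation}\label{mono}
\beta\circ\phi_\alpha=\theta_\alpha(d+jc)^{-1}\,\theta'_\alpha(d+j'c)^{-1},
\end{equation}
for some $j\neq j'$ and some cocharacters $\theta_\alpha,\theta'_\alpha$. In particular $\beta(n_\alpha x_\alpha(u))=\theta_\alpha(u+j)^{-1}\theta'_\alpha(u+j')^{-1}$.

Since $H_\alpha$ acts faithfully on $\mathbf P^1$, the image in the Levi quotient of an isomorphism $\mathbf G_m\cong H_\alpha$ is conjugate to a cocharacter $\eta$ of $T$ with $\la\alpha,\eta\ra=1$.

\begin{lemm}\label{colors}
We have $\{\theta_\alpha,\theta'_\alpha\}=\{\eta,\alpha^\vee-\eta\}$ and $\la\rho,\theta_\alpha\ra=\la\rho,\theta'_\alpha\ra=\half$.
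\end{lemm}
\begin{proof}
Evaluating \eqref{mono} on diagonal matrices gives $\theta_\alpha+\theta'_\alpha=\alpha^\vee$. The cocharacter $\zeta=2\eta-\alpha^\vee$ is central in the Levi quotient. The image there of $t^2\in\mathbf G_m\cong H_\alpha$ is $\zeta(t)\phi_\alpha(g_t)$, where $g_t$ multiplies the two linear forms in \eqref{mono} by $t^{\pm1}$ and $t^{\mp1}$. Since $\beta=1$ on $H_\alpha$, we get $\theta_\alpha-\theta'_\alpha=\pm\zeta$. This proves the first assertion.

As $H$ is reductive, $H_\alpha$ acts with trivial determinant on $\mathfrak h/\mathfrak h_\alpha\cong\mathfrak g/\mathfrak p_\alpha$. Hence $\la2\rho-\alpha,\eta\ra=0$, and the second assertion follows.
\end{proof}

We define
\begin{equation}\label{sigmaalpha}
\sigma_\alpha=\theta_\alpha(j-j')\,\theta'_\alpha(j'-j)\,n_\alpha .
\end{equation}
Replacing $x_\alpha(u)$ by $x_\alpha(au)$ multiplies $n_\alpha$ by $\alpha^\vee(a)$ and divides $j$ and $j'$ by $a$. Therefore $\sigma_\alpha$ is independent of $\phi_\alpha$.

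\subsubsection{The longest element}
Fix a reduced word $w_0=s_{\alpha_1}\cdots s_{\alpha_l}$ that refines a reduced word in the Weyl group over $k$. Put $w_i=s_{\alpha_1}\cdots s_{\alpha_{i-1}}$, and consider the element and the multiset
\begin{equation}\label{Omega}
\sigma_{\alpha_1}\cdots\sigma_{\alpha_l},\qquad \Omega=\{w_i\theta_{\alpha_i},\,w_i\theta'_{\alpha_i}\}_{1\leq i\leq l}.
\end{equation}
To \emph{cancel a pair} is to remove two opposite elements $\pm\theta$ from the multiset, and to multiply the group element on the left by $\theta(-1)$.

\begin{defi}\label{def sigma}
We let $(\sigma,\Theta)$ be the result of cancelling all pairs in \eqref{Omega}.
\end{defi}
The order of the cancellations is immaterial. In the non-split case, the rationality of $\sigma$ will be seen in the proof of Proposition \ref{FE}. As the $w_i\alpha_i^\vee$ run through the positive coroots, we have
\begin{equation}\label{sum}
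\sum_{\theta\in\Theta}\theta=\sum_{\alpha>0}\alpha^\vee .
\end{equation}

\subsection{The orthogonal pair}\label{ss orth}

\subsubsection{The base point}
Over $\bar k$, choose an orthogonal basis $e_0,\dots,e_n$ of $V_0$ with $(e_i,e_i)=(-1)^i$ and $V_1=e_0^\perp$. The vectors $x_i=e_{i-1}+e_i$, for $1\leq i\leq n$, are isotropic, and $(x_i,x_j)\neq0$ exactly when $|i-j|=1$. Let $B$ be the stabiliser of the flag spanned by $x_1,x_3,\dots$ in $V_0$ and of the flag spanned by $x_2,x_4,\dots$ in $V_1$. The cocharacter $\eps_i$ scales the graded piece spanned by $x_i$.

An element of $B\cap H$ fixes $e_0$, hence successively $e_1,\dots,e_n$. The flag variety has dimension $\sum_{i=1}^{n-1}(n-i)=\dim H$. This proves (H1). All points of the open orbit are conjugate under $H(\bar k)$, so we may use this one to compute the $\theta_\alpha$.

\begin{prop}\label{orth}
The orthogonal pair satisfies \textup{(H2)}, and the multiset $\Theta$ of Definition \ref{def sigma} is the set \eqref{Theta}.
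\end{prop}
\begin{proof}
We claim that the decompositions $\alpha^\vee=\theta_\alpha+\theta'_\alpha$ of the simple coroots are
\begin{equation}\label{table}
\begin{aligned}
\eps_i-\eps_{i+2}&=(\eps_i-\eps_{i+1})+(\eps_{i+1}-\eps_{i+2}) &&(1\leq i\leq n-2),\\
\eps_{n-2}+\eps_n&=(\eps_{n-2}-\eps_{n-1})+(\eps_{n-1}+\eps_n) &&(n\geq3),\\
2\eps_{n-1}&=(\eps_{n-1}-\eps_n)+(\eps_{n-1}+\eps_n).
\end{aligned}
\end{equation}
For the first line, let $r_t\in H$ multiply $x_{i+1}$ by $t$ and $x_{i+2}$ by $t^{-1}$, and fix the orthogonal complement of these two vectors. Then
$$r_tx_i\in x_i+\bar kx_{i+2},\qquad r_tx_{i+3}\in x_{i+3}+\bar kx_{i+1},$$
and $r_t$ fixes the remaining $x_j$. So $r_t\in P_\alpha$. By (H1), the group $H_\alpha$ is isomorphic to an open subset of $\mathbf P^1$. Hence $H_\alpha=\{r_t\}$ and $\eta=\eps_{i+1}-\eps_{i+2}$, and Lemma \ref{colors} applies. The second line follows by changing the sign of $e_n$. For the third, $H_\alpha=\SO(\la e_{n-1},e_n\ra)$ and $\eta=\eps_{n-1}+\eps_n$.

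Let $\Theta^+$ denote the set \eqref{Theta}. By inspection of \eqref{table}, the set $s_\alpha\Theta^+$ is obtained from $\Theta^+$ by changing the signs of $\theta_\alpha$ and $\theta'_\alpha$. Also $w_0\Theta^+=-\Theta^+$. Consider the abelian group generated by symbols $[\theta]$, for $\theta\neq0$, subject to $[-\theta]=-[\theta]$. In it,
$$2[\Omega]=\sum_i w_i([\Theta^+]-s_{\alpha_i}[\Theta^+])=[\Theta^+]-w_0[\Theta^+]=2[\Theta^+].$$
The group is torsion-free, and $\Theta^+$ contains no opposite pair. Hence $\Theta=\Theta^+$.
\end{proof}

\subsubsection{The non-split case}\label{ss nonsplit}
Suppose that $G$ is not split. It splits over a quadratic extension $E/k$, whose Galois group changes the sign of $\eps_n$. If $n\geq3$, there is one orbit $O=\{\alpha,\bar\alpha\}$ of simple roots of size two, with $\alpha^\vee=\eps_{n-2}-\eps_n$. We take $\phi_\alpha$ over $E$, and for $\phi_{\bar\alpha}$ its conjugate. Put
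$$\theta_0=\eps_{n-2}-\eps_{n-1},\qquad\theta_1=\eps_{n-1}-\eps_n,\qquad\theta_2=\theta_0+\theta_1+\bar\theta_1=\eps_{n-2}+\eps_{n-1}.$$
Take $(\theta_\alpha,\theta'_\alpha)=(\theta_0,\theta_1)$ in \eqref{mono}, and scale $x_\alpha$ so that $j-j'=1$.

\begin{lemm}\label{pair}
For $u\in E$ we have
$$\beta\big(n_\alpha n_{\bar\alpha}\,x_\alpha(u-j')\,x_{\bar\alpha}(\bar u-\bar j')\big)^{-1}=\theta_0(u\bar u+u+\bar u)\,\theta_1(u)\,\bar\theta_1(\bar u).$$
The recipe \eqref{Omega} for the word $s_\alpha s_{\bar\alpha}$ gives, after cancelling one pair,
$$\sigma_O=\theta_2(-1)n_\alpha n_{\bar\alpha}\in G(k),\qquad\Omega_O=\{\theta_0,\theta_2\}.$$
\end{lemm}
\begin{proof}
Let $P_O$ be the parabolic attached to $O$. Its flag variety $\mathbf P^1\times\mathbf P^1$ is the quadric of isotropic lines $\la x\ra$ in $\la e_{n-3},\dots,e_n\ra$. The group $P_O\cap H$ is the stabiliser of $\la x_{n-1}\ra$ in $\SO(\la e_{n-2},e_{n-1},e_n\ra)$. By Witt's theorem, its open orbit is given by $(x,e_{n-3})\neq0$ and $(x,x_{n-1})\neq0$. The complement consists of a smooth conic and of two lines that meet at the point $\la x_{n-1}\ra$ of the conic.

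Thus $\beta^{-1}$ is a monomial in three equations, normalised to be $1$ at the base point. By restriction to each $\SL_2$, the conic carries the cocharacter $\theta_0$ common to $\alpha$ and $\bar\alpha$, and the lines carry $\theta_1$ and $\bar\theta_1$. In our coordinates the lines have equations $u$ and $\bar u$. The same restrictions show that the conic has equation $u\bar u+u+\bar u+\text{const}$, and the constant vanishes because the three curves are concurrent.

Finally, $s_\alpha\theta_0=-\theta_1$ and $s_\alpha\bar\theta_1=\theta_2$. So the recipe gives the element $\theta_1(-1)\theta_2(-1)n_\alpha n_{\bar\alpha}$ and the multiset $\{\theta_0,\theta_1,-\theta_1,\theta_2\}$.
\end{proof}

\section{The local functional equation}
In this section $k$ is a $p$-adic field or $\C$. For $f\in I(\chi)$ we study the integral
$$\Lambda_\chi(f)=\int_Hf(h)\,dh.$$
We normalise $dh$ so that the invariant integral over $B\bs G$ is given by integration over $H$.

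\subsection{Convergence and poles}
Let $\|h\|\geq1$ be the maximum of $1$ and of the absolute values of the entries of $h$ and $h^{-1}$ in a faithful representation.

\begin{lemm}\label{conv}
\textup{(1)} The integral $\Lambda_\chi$ converges absolutely if the exponent of $\chi$ lies in a convex open neighbourhood of $0$, and it has a meromorphic continuation to all $\chi$.

\textup{(2)} Let $k$ be $p$-adic, and suppose that $\chi\circ\xi\neq|\cdot|^{-a}$ for all $\xi\in\mathscr C$ and $a\in\half\Z_{>0}$. Then $\Lambda$ is holomorphic at $\chi$. For $f\in I(\chi)$, the integral
$$Z(s,f)=\int_Hf(h)\|h\|^{-s}\,dh$$
converges for $\mathrm{Re}(s)\gg0$ and continues meromorphically, with $Z(0,f)=\Lambda_\chi(f)$.
\end{lemm}
\begin{proof}
For a positive $f_0\in I(\mathbf 1)$, the integral over $H$ of the tempered matrix coefficient $h\mapsto\int_Hf_0(h'h)f_0(h')\,dh'$ equals $\Lambda_{\mathbf 1}(f_0)^2$. By (H4), $\Lambda_\chi$ converges absolutely for unitary $\chi$.

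Choose a resolution $Y\to B\bs G$ over $k$ that is an isomorphism over $H$. We may arrange that $Y-H$ is a divisor with strict normal crossings, and that the map to projective space given by $1$ and the entries of $h^{\pm1}$ extends to $Y$. Take a small chart of $Y(k)$ in which the boundary is $y_1\cdots y_r=0$, and a lift $g(y)\in G$ of the map to $B\bs G$. Then
$$f(h)=(\chi\delta^{1/2})(\beta(g(y)))^{-1}f(g(y)),\qquad\beta(g(y))^{-1}=t(y)\prod_i\xi_i(y_i),$$
with $t$ analytic on the chart and $\xi_i$ rational cocharacters. If $\lambda$ is balanced, then $\mathrm F_\lambda=\lambda(\beta)^{-1}$ is regular on $G$. Hence $\xi_i\in\mathscr C$.

The measure $dh$ and the function $\|h\|$ are also monomials in the $|y_i|$, up to units. Therefore, apart from a factor that is continuous on the chart, the integrand of $Z(s,f)$ is
\begin{equation}\label{tate int}
\prod_i\chi(\xi_i(y_i))\,|y_i|^{a_i+b_is}\,d^\times y_i,\qquad a_i\in\half\Z.
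\end{equation}
Here $b_i>0$ because $\|\cdot\|$ is proper, and $a_i>0$ because $\Lambda_{\mathbf 1}$ converges. For $s=0$ the remaining factor is smooth, and part (1) follows as in \cite{Ati, Igu}.

If $k$ is $p$-adic, the remaining factor is locally constant. We may then partition $Y(k)$ into finitely many polydiscs on which it is constant, simultaneously for the unramified twists of $\chi$. The integral of \eqref{tate int} over a polydisc is a product of geometric series. It is jointly holomorphic in $(\chi,s)$ away from the loci $\chi\circ\xi_i=|\cdot|^{-a_i-b_is}$. This proves (2).
\end{proof}

\subsection{A beta integral}
The following is a version of the classical beta integral over a local field. It corresponds to the evaluation of toric periods in \cite[Appendix A]{Dis}.

\begin{lemm}\label{beta}
Let $K$ be a quadratic \'etale $k$-algebra, and let $j\in K$ be such that $d=j-\bar j$ is invertible. Let $\mu$ be a character of $K^\times$ whose exponents lie in $(-\half,\half)$, and such that $\mu|_{k^\times}$ has positive exponent. Then
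$$\int_k\mu(u+j)^{-1}|u+j|_K^{-1/2}\,du=\mu(d)^{-1}\frac{\gamma(\half,\mu)}{\gamma(0,\mu|_{k^\times})}.$$
\end{lemm}
\begin{proof}
The integral converges absolutely; call it $c$. Put $\kappa_\pm=\mu^{\pm1}|\cdot|_K^{-1/2}$. The coordinates $a+bj$ and $(y_2-\bar jy_1)/d$ on $K$ are dual under the trace pairing. In these coordinates Tate's functional equation for $K$ reads
$$\iint\hat\phi_1(a)\hat\phi_2(b)\,\kappa_-(a+bj)\,da\,db=\mu(d)^{-1}\gamma(\half,\mu)\iint\phi_1(y_1)\phi_2(y_2)\,\kappa_+(y_2-\bar jy_1)\,dy_1dy_2 .$$
Take $\phi_2$ supported near $1$, with $A=\int\phi_2(y)\mu(y)|y|^{-1}dy\neq0$, and let $\phi_1$ run through an approximate identity. The right-hand side tends to $\mu(d)^{-1}\gamma(\half,\mu)A$. By dominated convergence and the substitution $a=ub$, the left-hand side tends to
$$c\int\hat\phi_2(b)\mu(b)^{-1}db=c\,\gamma(0,\mu|_{k^\times})A.$$
Comparing the two limits gives the result.
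\end{proof}

\subsection{The functional equation}

\begin{prop}\label{FE}
We have $\Lambda_{\chi^{w_0}}\circ M(\sigma)\doteq e(\chi)\,\Lambda_\chi$ as meromorphic functions of $\chi$.
\end{prop}
\begin{proof}
Let $O$ be a Galois orbit of simple roots, with root group $N_O$ and Weyl element $w_O$. If $O=\{\alpha\}$, put $\sigma_O=\sigma_\alpha$ and $\Omega_O=\{\theta_\alpha,\theta'_\alpha\}$. Otherwise, use the notation of Lemma \ref{pair}. Let
$$M(\sigma_O)f(g)=\int_{N_O}f(\sigma_Ong)\,dn.$$
Suppose that the exponent of $\chi$ is small, and that $\chi_{\alpha^\vee}$ has positive exponent for $\alpha\in O$. Writing $\sigma_On\in BH$ and changing variables in $H$, we find
$$\Lambda_{\chi^{w_O}}(M(\sigma_O)f)=c_O(\chi)\Lambda_\chi(f),\qquad c_O(\chi)=\int_{N_O}(\chi\delta^{1/2})(\beta(\sigma_On))\,dn .$$
The interchange of integrals is justified by Lemma \ref{conv} and by the absolute convergence of $c_O$, which is part of the computation below. We claim that
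\begin{equation}\label{cO}
c_O(\chi)\doteq\gamma(0,\chi_{\alpha^\vee})^{-1}\prod_{\theta\in\Omega_O}\gamma(\half,\chi_\theta),
\end{equation}
with one factor for each Galois orbit.

\smallskip\noindent\emph{Case $O=\{\alpha\}$.}
The two points in \eqref{mono} define a quadratic \'etale algebra $K$. By (H3) and \eqref{table}, it is a field exactly when $\theta_\alpha$ and $\theta'_\alpha$ are distinct and conjugate. View $(j,j')$ as an element of $K$, and let $\mu(y)=\chi(\theta_\alpha(y)\theta'_\alpha(\bar y))$ for $y\in K^\times$. By Lemma \ref{colors}, $\mu|_{k^\times}=\chi_{\alpha^\vee}$ and $\delta(\theta_\alpha(y)\theta'_\alpha(\bar y))=|y|_K$. Now \eqref{cO} is Lemma \ref{beta}, since the torus element in \eqref{sigmaalpha} cancels the factor $\mu(d)^{-1}$.

\smallskip\noindent\emph{Case $O=\{\alpha,\bar\alpha\}$.}
Put $\mu_i=\chi_{\theta_i}$ and $\nu=\chi_{\alpha^\vee}$. Then $\nu=\mu_1\cdot(\mu_0\circ N_{E/k})$, and its restriction to $k^\times$ is $\nu_k=\mu_0\mu_2$. By Lemma \ref{pair} and the substitution $u=1/v$,
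$$c_O(\chi)\doteq\mu_2(-1)\int_E(\mu_0^{-1}|\cdot|^{-1/2})(1+\Tr\,v)\ \nu(v)|v|_E^{-1}\,dv .$$
Pick $j\in E-k$, put $d=j-\bar j$, and write $v=x(y+j)/d$ with $x,y\in k$, so that $\Tr\,v=x$. The integral factors as $J_1J_2$, up to a positive constant, where
\begin{align*}
J_1&=\int_k(\mu_0^{-1}|\cdot|^{-1/2})(1+x)\,\nu_k(x)|x|^{-1}dx=\mu_2(-1)\frac{\gamma(\half,\mu_0)\gamma(\half,\mu_2)}{\gamma(0,\nu_k)},\\
J_2&=\int_k(\nu|\cdot|_E^{-1})\big((y+j)/d\big)\,dy\doteq\frac{\gamma(0,\nu_k)}{\gamma(0,\nu)}.
\end{align*}
For $J_1$ we applied Lemma \ref{beta} to the algebra $k\times k$, the element $(1,0)$, and the character $(\mu_0,\nu_k^{-1}|\cdot|^{1/2})$. For $J_2$ we applied it to $E$, $j$, and $\nu^{-1}|\cdot|_E^{1/2}$. Its hypotheses hold in both cases. This proves \eqref{cO}.

\smallskip\noindent\emph{Conclusion.}
Let $w_0=w_{O_1}\cdots w_{O_m}$ be the chosen reduced word over $k$, and put $\tilde\sigma=\sigma_{O_1}\cdots\sigma_{O_m}\in G(k)$. We have $M(\tilde\sigma)\doteq M(\sigma_{O_m})\circ\dots\circ M(\sigma_{O_1})$ and $(\chi^w)_\theta=\chi_{w\theta}$. By \eqref{cO} and meromorphic continuation, the proposition holds with $\sigma$ replaced by $\tilde\sigma$ and $\Theta$ replaced by
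$$\tilde\Omega=\bigsqcup_iw_{O_1}\cdots w_{O_{i-1}}\Omega_{O_i}.$$
By Lemma \ref{pair}, the pair $(\tilde\sigma,\tilde\Omega)$ is obtained from \eqref{Omega} by cancelling some pairs.

The multiset $\tilde\Omega$ is Galois-stable. None of its elements is conjugate to its negative: in the non-split case they have the form $\pm\eps_i\pm\eps_j$ with $i\neq j$. So we may cancel the remaining pairs one Galois orbit at a time, which shows that $\sigma\in G(k)$. Cancelling the orbit of $\pm\theta$ multiplies the intertwining operator by $\chi_\theta(-1)$, and it removes the factor $\gamma(\half,\chi_\theta)\gamma(\half,\chi_\theta^{-1})=\chi_\theta(-1)$. The identity is therefore preserved.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
The set of balanced weights is stable under $-w_0$, because $H$ is reductive. Hence so is $\mathscr C$, and \eqref{star} says that $\chi^{w_0}$ satisfies the hypothesis of Lemma \ref{conv}(2). Deform $f$ with $\chi$, keeping $f|_H$ fixed. Then $\Lambda_\chi(f)$ is constant, and the left-hand side of Proposition \ref{FE} is holomorphic at $\chi$. So $e$ is holomorphic at $\chi$, and
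$$Z(0,M(\sigma)f)\doteq e(\chi)\Lambda_\chi(f).$$

Both sides of the theorem are linear in $f'$ and invariant under its translation by $H$. We may thus assume that $f'|_H=\mathbf 1_U$, for a compact open subgroup $U$ under which $\|\cdot\|$ is bi-invariant. Then $[hf,f']=\int_UM(\sigma)f(uh)\,du$, so that for $\mathrm{Re}(s)\gg0$,
$$\int_H[hf,f']\,\|h\|^{-s}\,dh=\vol(U)\,Z(s,M(\sigma)f).$$
The function $[hf,f']$ is a matrix coefficient of the tempered representation $\pi_\chi$. By (H4), the left-hand side is holomorphic for $\mathrm{Re}(s)>0$ and continuous at $s=0$. Letting $s\to0$ proves the theorem. \qed

\section{Algebraic representations}
We prove Theorem \ref{B}. Let $k=\C$ and fix a balanced weight $\lambda$. For a character $\chi$ of $T(\C)$, let $-\mu\in\mathfrak t^*$ be the holomorphic differential of $\chi\delta^{1/2}$.

\subsection{Translation}
We view the elements of $I(\chi\lambda^{-1})\otimes\mathbb V_{\lambda'}$ as functions $\Psi(g,g')$. There are $G$-maps
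$$I(\chi)\xrightarrow{\ \iota\ }I(\chi\lambda^{-1})\otimes\mathbb V_{\lambda'}\xrightarrow{\ \mathscr M\ }I(\chi^{w_0}),$$
given by
$$\iota f(g,g')=f(g)\Phi_\lambda(g,g'),\qquad\mathscr M\Psi(g)=\int_N\Psi(\sigma ng,g)\,dn .$$
The second map is $M(\sigma)\otimes1$ followed by multiplication, so it is meromorphic in $\chi$. Since $\Phi_\lambda(\sigma ng,g)=\Phi_\lambda(\sigma,n^{-1})=1$, we have $\mathscr M\circ\iota=M(\sigma)$.

The middle term is induced from the $B$-module $\chi\lambda^{-1}\otimes\mathbb V_{\lambda'}$. It has a filtration with graded pieces $I(\chi\lambda^{-1}\kappa)$, where $\kappa$ runs through the weights of $\mathbb V_{\lambda'}$ with multiplicity. The vector $\Phi_\lambda(1,\cdot)$ is a highest-weight vector, of weight $\lambda$, so the bottom piece is the image of $\iota$.

Fix an invariant quadratic form on $\mathfrak g$ that is positive definite on the real span of the characters of $T$. The holomorphic Casimir operator $\Delta$ acts on the piece indexed by $\kappa$ through
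$$c_\kappa=(\mu+\rho+\lambda-\kappa)^2-\rho^2 .$$
If $\kappa\neq\lambda$, then $\lambda-\kappa$ is a nonzero sum of positive roots, so $c_\kappa>c_\lambda=0$ at $\mu=0$. Thus the operator
$$\mathrm{pr}=\prod_{\kappa\neq\lambda}\frac{\Delta-c_\kappa}{c_\lambda-c_\kappa}$$
is rational in $\mu$ and regular at $\mu=0$. It takes values in the image of $\iota$. As $\Delta$ acts by $c_\lambda$ on $I(\chi^{w_0})$, we also have $\mathscr M\circ\mathrm{pr}=\mathscr M$.

Define $D\colon I(\chi\lambda^{-1})\to I(\chi)$ by
$$\mathrm{pr}(f\otimes\mathrm F_{\lambda'})=\iota(Df).$$
On restrictions to $H$, it is a holomorphic differential operator that commutes with right translations. Its coefficients are rational in $\mu$ and regular at $0$. Let $c(\mu)$ be its value on the constant function $1$. Since $H$ is unimodular, we have $\Lambda(Df)=c(\mu)\Lambda(f)$ for all $f$ supported in $BH$.

\subsection{Proof of Theorem \ref{B}}
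Take first $\chi=\delta^{-1/2}$, so that $\mu=0$, and take $f=\mathrm F_\lambda$, which is $1$ on $H$. We find $\mathrm{pr}(\mathrm F_\lambda\otimes\mathrm F_{\lambda'})=c(0)\Phi_\lambda$. The invariant pairing is unchanged by $\mathrm{pr}$, so
\begin{equation}\label{c0}
[\mathrm F_\lambda,\mathrm F_{\lambda'}]=c(0).
\end{equation}

Take next a generic $\chi$, and $f$ supported in $BH$. We have
$$M(\sigma)f\cdot\mathrm F_{\lambda'}=\mathscr M(f\otimes\mathrm F_{\lambda'})=M(\sigma)Df.$$
Multiplication by $\mathrm F_{\lambda'}$ does not change $\Lambda$, since $\mathrm F_{\lambda'}=1$ on $H$; this holds where the integrals converge, hence everywhere. Applying $\Lambda$ and Proposition \ref{FE} gives
$$e(\chi\lambda^{-1})=c(\mu)\,e(\chi).$$

If $\nu(y)=y^a\bar y^b$ is a character of $\C^\times$, then $\gamma(s,\nu y^{-1})=A(1-s-a)\gamma(s,\nu)$ for a constant $A$ depending only on $\psi$. This follows from Tate's functional equation applied to the holomorphic derivative of a test function. For $\nu=\chi_\theta$ we have $a=-\la\mu+\rho,\theta\ra$. The powers of $A$ cancel by \eqref{sum}, and we obtain
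$$c(\mu)=\Gamma_\Theta(\mu+\lambda)/\Gamma_\Theta(\mu).$$
Together with \eqref{c0}, this proves the theorem. \qed

\section{Families of automorphic forms}
We return to the setting of \S~\ref{ss global}. At each $v|p$ we fix $B$, $T$ and $\sigma$ over $F_v$. Every embedding $\tau\colon F\to\C\cong\bar\Q_p$ factors through some $F_v$, and at $\tau$ we use the base change of these data.

\subsection{Families and their classical points}
We consider two kinds of coefficient rings. In the \emph{ordinary case}, $R$ is a complete noetherian local $\Z_p$-algebra, flat and with finite residue field, and `section' means continuous function. In the \emph{finite-slope case}, $R$ is an affinoid $\Q_p$-algebra, and `section' means locally analytic function. Let $\bchi\colon T_p\to R^\times$ be a continuous character. Let $\mathscr I(\bchi)$ be the module of sections $f\colon G_p\to R$ such that $f(tng)=\bchi(t)f(g)$. Fix a tame level $K^p\subset G(\A^{p\infty})$.

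\begin{defi}\label{fam}
A \emph{family} of character $\bchi$ is a collection of continuous $R$-linear functionals $\m_x$ on $\mathscr I(\bchi)$, for $x\in G(F)\bs G(\A^\infty)/K^p$, such that
\begin{equation}\label{equiv}
\m_{xg}(f)=\m_x(gf)\qquad(g\in G_p).
\end{equation}
\end{defi}

\subsubsection{Comparison with the usual definition}
Let $K_p\subset G_p$ be a compact open subgroup with an Iwahori decomposition, and let $\bar N_0$ be its intersection with the opposite unipotent radical. Let $T^+$ be the monoid of those $t\in T_p$ with $t\bar N_0t^{-1}\subset\bar N_0$. Let $\mathscr A\subset\mathscr I(\bchi)$ be the module of sections supported in $B_pK_p$. Its dual is the module of $R$-valued measures, respectively distributions, on $\bar N_0$.

In Hida theory and in the theory of eigenvarieties, a family of eigenforms is a function $x\mapsto\m_x\in\mathscr A^*$ that satisfies \eqref{equiv} for $g\in K_p$ and is an eigenvector of the operators $U_t$. Once the eigenvalues are absorbed into $\bchi$, the last condition reads
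\begin{equation}\label{Ut}
\m_x(f)=\sum_{\bar n\in\bar N_0/t\bar N_0t^{-1}}\m_{x\bar nt}\big(\mathbf 1_{B_pK_p}\cdot t^{-1}\bar n^{-1}f\big)\qquad(t\in T^+).
\end{equation}

\begin{lemm}
Every such family of eigenforms extends uniquely to a family in the sense of Definition \ref{fam}.
\end{lemm}
\begin{proof}
It suffices to prove \eqref{equiv} whenever $f$ and $gf$ both lie in $\mathscr A$. Indeed, we may then define $\m_x(f)=\m_{xg^{-1}}(gf)$ whenever $gf\in\mathscr A$, and extend by a partition of $B_p\bs G_p$.

The assertion is local on the support of $f$. Multiplying $g$ on both sides by $K_p$, we may assume that $g\in B_p$ and that $f$ is supported in a small neighbourhood of the base point. The elements $g\in B_p$ for which \eqref{equiv} holds near the base point form a group. This group contains $K_p\cap N_p$. It also contains $T^+$: if $f\in t\mathscr A$, only the trivial coset contributes to \eqref{Ut}. These elements generate $B_p$.
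\end{proof}

\subsubsection{Classical points}
A point $z\colon R\to\bar\Q_p$ is \emph{classical} if $\bchi_z=\chi\delta^{1/2}\lambda^{-1}$ with $\chi$ smooth and $\lambda$ dominant. It is \emph{ordinary} if $\bchi_z$ takes values in the $p$-adic units. At a classical point, multiplication maps $I(\chi)\otimes\mathbb V_\lambda$ to $\mathscr I(\bchi_z)$, and we put
$$\varphi_{f\otimes\mathrm F}(g)=\m_{g^{p\infty},z}(g_pf\cdot g_\infty\mathrm F),\qquad g\in G(\A).$$
An element of $G(F)$ acts on $\mathbb V_\lambda$ in the same way through $G_p$ and through $G_\infty$. So by \eqref{equiv} this function is left $G(F)$-invariant, and it is an automorphic form.

We let $\m_z$ be the space of these forms. It is a unitary, hence semisimple, quotient of $I(\chi)\otimes\mathbb V_\lambda$. If $\chi$ is regular, it is therefore zero or isomorphic to $\pi_\chi\otimes\mathbb V_\lambda$.

\begin{lemm}\label{ord}
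Let $z$ be ordinary and balanced. Then each $\chi_v$ is regular and satisfies \eqref{star}. For the orthogonal pair, $e(\chi_v)=0$ if and only if $(\chi_v)_\theta=|\cdot|^{-1/2}$ for some $\theta\in\Theta$.
\end{lemm}
\begin{proof}
For an $F_v$-rational cocharacter $\xi$, ordinarity gives
\begin{equation}\label{val}
\mathrm{ord}_p\,\chi_v(\xi(p))=\sum_{\tau|v}\la\lambda_\tau+\rho,\xi\ra .
\end{equation}
The right-hand side is strictly dominant, so $\chi_v$ is regular.

The weight $2\rho$ is balanced, because the determinant of the action of $\mathfrak h$ is a nonzero $H$-invariant anticanonical section on the flag variety. Hence \eqref{val} is nonnegative on $\mathscr C$. On the other hand, $|p|^a$ has negative valuation for $a>0$. This proves \eqref{star}.

If $\theta$ belongs to the set \eqref{Theta} or is a positive coroot, then \eqref{val} shows that $(\chi_v)_\theta(p)$ has positive valuation. So $(\chi_v)_\theta$ is none of $\mathbf 1$, $|\cdot|^{1/2}$, $|\cdot|$. Thus the denominator of \eqref{e} is finite and nonzero, and the numerator has no pole. Finally, $\gamma(\half,\mu)=0$ if and only if $\mu=|\cdot|^{-1/2}$.
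\end{proof}

\subsection{The period and the pairing}

\subsubsection{The period}
Put $U^p=K^p\cap H(\A^{p\infty})$, and fix a torsion-free compact open subgroup $U\subset H_p$. Let $\mathbf f_U\in\mathscr I(\bchi)$ be the section supported on $B_pU$ and equal to $1$ on $U$. It is fixed by $U$, so we may define
$$P(\m)=\sum_{x\in H(F)\bs H(\A^\infty)/U^pU}\m_x(\mathbf f_U)\ \in R .$$
Since $H_\infty$ is compact and $U$ is torsion-free, $H(F)$ acts freely on $H(\A^\infty)/U^pU$. For $U'\subset U$ we have $\mathbf f_U=\sum_{u\in U/U'}u\mathbf f_{U'}$. Hence $P(\m)$ is independent of $U$.

\subsubsection{The pairing}
Fix a torsion-free compact open subgroup $K_p\subset G_p$. Define a section $\boldsymbol\Phi$ on $G_p\times G_p$ by
$$\boldsymbol\Phi(b\sigma u,b'u)=\bchi(b)\bchi'(b')\qquad(b,b'\in B_p,\ u\in K_p),$$
and by zero elsewhere. It is well defined, because the stabiliser of $(B\sigma,B)$ is $T$ and $\bchi^{w_0}\bchi'=1$. It is fixed by the diagonal action of $K_p$. Using the product of two measures, or of two distributions, we define
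$$(\m,\m')=\sum_{x\in G(F)\bs G(\A^\infty)/K^pK_p}(\m_x\otimes\m'_x)(\boldsymbol\Phi)\ \in R.$$

\subsubsection{Specialisations}
Let $f_U\in I(\chi)$ and $f'_U\in I(\chi')$ be the functions supported on $B_pU$ and equal to $1$ on $U$. For balanced $\lambda$, put
$$\varphi_0=\varphi_{f_U\otimes\mathrm F_\lambda}\in\m_z,\qquad\varphi'_0=\varphi'_{f'_U\otimes\mathrm F_{\lambda'}}\in\m'_z.$$

\begin{prop}\label{spec}
Let $z$ be a classical point.
\begin{enumerate}
\item If $\lambda$ is balanced, then $\cP(\varphi_0)\doteq P(\m)(z)$.
\item If $\chi$ is regular, then $\la\varphi_{f\otimes\mathrm F},\varphi'_{f'\otimes\mathrm F'}\ra\doteq(\m,\m')(z)\,[f,f']\,[\mathrm F,\mathrm F']$ for all $f,f',\mathrm F,\mathrm F'$.
\end{enumerate}
\end{prop}
\begin{proof}
The specialisation of $\mathbf f_U$ is $f_U\mathrm F_\lambda$. As $\mathrm F_\lambda$ is fixed by both $H_p$ and $H_\infty$, we have $\varphi_0(h)=\m_{h^\infty}(\mathbf f_U)(z)$ for $h\in H(\A)$. Integrating gives (1).

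For (2), the uniqueness of invariant pairings shows that the left-hand side equals $b\,[f,f'][\mathrm F,\mathrm F']$ for some scalar $b$. The specialisation of $\boldsymbol\Phi$ is $\Phi_\chi\Phi_\lambda$, where $\Phi_\chi\in I(\chi)\otimes I(\chi')$ is defined in the same way as $\boldsymbol\Phi$. We evaluate both sides on the tensor $\Phi_\chi\otimes\Phi_\lambda$.

As $\Phi_\lambda$ is fixed by both $G_p$ and $G_\infty$, the integrand of the Petersson product at $g$ is $(\m_{g^\infty}\otimes\m'_{g^\infty})(\boldsymbol\Phi)(z)$. Its integral is $\doteq(\m,\m')(z)$. On the other side, $\Phi_\lambda$ pairs to $1$. Unfolding $M(\sigma)$ shows that $\Phi_\chi$ pairs to
$$\int_{T_p\bs G_p}\Phi_\chi(\sigma g,g)\,dg=\vol(T_p\bs T_pK_p);$$
this holds for dominant $\chi$, hence for all regular $\chi$ by continuation. So $b\doteq(\m,\m')(z)$.
\end{proof}

\subsection{Proofs of Theorem \ref{C} and Corollary \ref{D}}
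By Proposition \ref{spec} and Theorems \ref{A} and \ref{B},
\begin{equation}\label{two}
\cP(\varphi_0)\cP(\varphi'_0)\doteq P(\m)(z)P(\m')(z),\qquad Q_{p\infty}(\varphi_0,\varphi'_0)\doteq e_\infty(\lambda)e_p(\chi)\,(\m,\m')(z).
\end{equation}
Both $\cP\otimes\cP$ and $Q_{p\infty}$ are bilinear forms on $\m_z\otimes\m'_z$ that are invariant under $H_p\times H_\infty$ in each variable. An irreducible smooth representation of $G_p$ has at most one $H_p$-invariant functional up to scalars \cite{AGRS, Wal12}, and $\dim\mathbb V_\lambda^H=1$. So the two forms are linearly dependent, and
$$\cP(\varphi_0)\cP(\varphi'_0)\,Q_{p\infty}(\varphi,\varphi')=Q_{p\infty}(\varphi_0,\varphi'_0)\,\cP(\varphi)\cP(\varphi').$$
Substituting \eqref{two} gives the formula of Theorem \ref{C}. The remaining assertions are Lemma \ref{ord}.

For the corollary, apply \eqref{II} to $\varphi_0$ and $\varphi'_0$. Since $(\m,\m')(z)\neq0$, their components away from $p\infty$ pair nontrivially. The integral in \eqref{II} is therefore $Q_{p\infty}(\varphi_0,\varphi'_0)$ times the product over $S$ in the statement. By \eqref{two}, it remains to identify $e_\infty(\lambda)$. At a real place of weight $\lambda$ we have
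$$L(\half,\pi_\tau)=\prod_{\theta\in\Theta}\Gamma_\C(\half+\la\lambda+\rho,\theta\ra),\qquad L(1,\pi_\tau,\Ad)\doteq\prod_{\alpha>0}\Gamma_\C(1+\la\lambda+\rho,\alpha^\vee\ra),$$
where $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$. By \eqref{sum}, the power of $2\pi$ in the ratio is independent of $\lambda$. Hence the ratio is $\doteq e_\infty(\lambda)$. \qed

\end{document}
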